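# Exact Detection Thresholds for Regions of Arbitrary Shape and Fast Optimal Tests

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the detection of a region of elevated mean in a $d$-dimensional grid observed in Gaussian noise. The location of the region is unknown, and its shape is only known to belong to a given class. Exact asymptotics are available for rectangles, but for most rich classes even the leading constant of the minimax threshold has been unknown. We determine the threshold for every translation-invariant class. It is sharp, and it solves $\mu^2/2-C(\mu)=\log N$, where $N$ counts the locations and $C$ is the Shannon capacity of the Gaussian channel whose inputs are the shapes. When $C$ is small compared with $\log N$, we obtain the whole minimax power curve. For self-avoiding paths, and for connected clusters, we show that one critical amplitude separates detectable from undetectable signals at all superlogarithmic sizes. For convex blobs, the cost of not knowing the shape is proportional to the affine surface area. It vanishes in the plane, is a finite shift in dimension three, and diverges in higher dimensions. We give optimal tests that run in near-linear time in both settings.

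## 1 Introduction

An anomaly in an image, a sensor field or a disease map seldom has a shape that is known in advance. The usual response is to compute a Z-score over every candidate region and report the largest, which gives the scan statistic (Kulldorff, 1997).

The theory is most complete for rectangles. Suppose that the data on $[n]^d$ are independent normal with unit variance, and that the mean is raised on a rectangle whose Z-score has expectation $\mu$. Building on Kabluchko (2011), Sharpnack and Arias-Castro (2016) showed that suitably calibrated scans of level $\alpha$ have power
$$\alpha+(1-\alpha)\Phi(\mu-v)+o(1),\qquad v=\sqrt{2\log N}, \tag{1}$$
where $N$ is the number of disjoint positions of the rectangle. They also attained this power in near-linear time. They treat rectangles as representatives of general blobs, for which both analysis and computation are much harder.

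Less is known for other classes. For parametric and blob-like shapes the minimax threshold is $(1+o(1))v$ (Arias-Castro et al., 2005, 2011; Walther, 2010). For blobs, however, the error term can be far larger than the bounded window in which (1) varies. For self-avoiding paths in dimension $d\ge3$, detection is known to be impossible below one amplitude per node and possible above a larger one (Arias-Castro et al., 2008; Arias-Castro and Grimmett, 2013, Lemmas 2 and 4). For arbitrary connected clusters, the sharp result of Arias-Castro et al. (2011) concerns very small clusters. General bounds were given by Addario-Berry et al. (2010) and by Abdalla et al. (2026). The latter match up to a constant factor under a regularity condition.

We show that a single quantity gives the exact answer. Regard each shape, scaled to norm $\mu$, as an input to a Gaussian channel, and let $C(\mu)$ be the capacity of that channel.

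> *Contribution 1.* For every translation-invariant class of shapes, detection has a sharp threshold at the solution $\mu_*$ of $\mu^2/2-C(\mu)=\log N$.

No regularity or entropy condition is needed. Under a mild condition we can also resolve the transition itself.

> *Contribution 2.* If $C(v)=o(v^2)$, the minimax power is given by (1) with $\mu_*$ in place of $v$. We characterize the classes for which (1) holds unchanged.

We then work out the two standard nonparametric examples.

> *Contribution 3.* For paths, and for connected clusters, there is one critical amplitude that is valid for all sizes $k$ with $\log n\ll k\ll n$. A percolation test attains it in near-linear time when $k\ge(\log n)^{1+\eta}$.

> *Contribution 4.* For convex blobs, the threshold near a shape $K$ of unit volume is $v+(\kappa_d\,\mathrm{as}(K)+o(1))\,v^{(d-3)/(d+1)}$, where $\mathrm{as}$ is the affine surface area. One near-linear time test attains this for all shapes and scales.

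Several ingredients come from elsewhere. A balance between an output divergence and the logarithm of the number of locations appears in asynchronous communication over memoryless channels (Tchamkerten et al., 2013; Li and Tchamkerten, 2017). Averaged likelihood ratios were advocated for scanning by Chan and Walther (2013). Our weights come from the redundancy–capacity theorem, as do the growth-optimal tests of Grünwald et al. (2024) in the present setting. To pass from expectations to probabilities, we combine the transport inequality of Talagrand (1996) with semigroup smoothing, in the spirit of Bobkov et al. (2001) and Liu et al. (2020). We also use Ehrhard's inequality as Paouris and Valettas (2018) do. Lemma 4 is a truncated second moment argument (Ingster and Suslina, 2003). The treatment of connected sets uses block renormalization from percolation theory. The reduction of convex bodies to paraboloids follows the pattern of polytope approximation (Gruber, 1993).

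Section 2 states the results, Section 3 discusses their limits, and Section 4 contains the proofs.

We write $[n]=\{1,\dots,n\}$, $\Phi$ for the standard normal distribution function, and $\mathrm{KL}$ for the Kullback–Leibler divergence. The symbol $|\cdot|$ denotes cardinality or volume, and inequalities between vectors are coordinatewise. The dimension $d\ge2$ and the level $\alpha\in(0,1)$ are fixed. Limits are as $n\to\infty$ unless stated otherwise.

## 2 Model, methodology, and theory

We observe $y=x+\xi$ on $[n]^d$, where the $\xi(i)$ are independent standard normal. A *class of shapes* is a nonempty translation-invariant family $\mathcal S=\mathcal S_n$ of nonempty subsets of $\mathbb Z^d$, each of which fits in a translate of $[H]^d$ for some $H=H_n$. Our only standing assumption is
$$N:=(n/H)^d\to\infty .$$
We put $v=\sqrt{2\log N}$ and $\theta_S=|S|^{-1/2}\mathbf 1_S$, and we test
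$$H_0:x=0\qquad\text{against}\qquad H_1:x\ge\mu\theta_S\ \text{ for some }S\in\mathcal S,\ S\subset[n]^d .$$
The *minimax power* $\beta_n(\mu)$ is the supremum, over randomized tests of size at most $\alpha$, of the smallest power over $H_1$. It is nondecreasing in $\mu$ and at least $\alpha$.

Let $P_f$ denote the law of $f+\xi$. For a prior $\pi$ on a finite set $\Theta$ of vectors, let $P_\pi=\sum_f\pi(f)P_f$. The *capacity* of $\Theta$ is
$$\mathrm{Cap}(\Theta)=\max_\pi\sum_f\pi(f)\,\mathrm{KL}(P_f\|P_\pi),$$
and a maximizer is called *capacity-achieving*. For an infinite subset of a Hilbert space, we take the supremum over finite subsets. Define
$$\Theta_n=\{\theta_S:S\in\mathcal S,\ S\subset[2H]^d\},\qquad C(\mu)=\mathrm{Cap}(\mu\Theta_n),$$
$$D(\mu)=\frac{\mu^2}2-C(\mu)=\min_{\pi\text{ on }\mu\Theta_n}\mathrm{KL}(P_\pi\|P_0). \tag{2}$$
We check in Section 4.1 that $D(\mu)=\log N$ has a unique solution. It is denoted by $\mu_*$.

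### 2.1 The mixture scan

A *window* is a translate of $[2H]^d$ inside $[n]^d$. We use the windows whose offset in each coordinate is either a multiple of $H$ or equal to $n-2H$. There are at most $N$ of them, and every shape in $[n]^d$ lies in one.

For a prior $\pi$ on $\Theta_n$ and an amplitude $\nu$, let
$$L_{\pi,\nu}(y)=\sum_\theta\pi(\theta)\,e^{\nu\langle\theta,y\rangle-\nu^2/2},\qquad \Lambda=\frac1N\sum_W L_{\pi,\nu}(y_W),$$
where $y_W$ is the data in the window $W$. The *mixture scan* rejects when
$$\Lambda\ge t\quad\text{or}\quad U\le\alpha-1/t, \tag{3}$$
where $t=\log N$ and $U$ is an independent uniform variable on $(0,1)$. Since $E_0\Lambda\le1$, the size is at most $\alpha$ once $t\ge1/\alpha$. The variable $U$ only spends the unused level. The statistic $\Lambda$ is increasing in $y$, so it is enough to bound its power at $x=\mu\theta_S$.

#### 2.1.1 Asymptotic theory

**Theorem 1.** *Consider any class of shapes, and let $\varepsilon=\varepsilon_n\in(0,1)$ satisfy $\varepsilon^2\log N/\log\log N\to\infty$. Then*
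$$\beta_n\big((1-\varepsilon)\mu_*\big)\to\alpha,\qquad \beta_n\big((1+\varepsilon)\mu_*\big)\to1 .$$
*The second limit is attained by the mixture scan with amplitude $\mu_*$ and a prior that achieves the capacity of $\sqrt{1+\varepsilon}\,\mu_*\Theta_n$.*

**Theorem 2.** *Suppose that $C(v)=o(v^2)$. Then $\mu_*=v+(1+o(1))\,C(v)/v$ and, uniformly in $\mu$,*
$$\beta_n(\mu)=\alpha+(1-\alpha)\Phi(\mu-\mu_*)+o(1).$$
*This power is attained by the mixture scan with amplitude $\mu_*$ and a prior that achieves the capacity of $\mu_*\Theta_n$.*

Let $M(\epsilon)$ be the largest number of points of $\Theta_n$ whose pairwise distances exceed $\epsilon$. The next result says exactly when a class is as easy to detect as a known rectangle with $N$ positions.

**Corollary 1.** *We have $\beta_n(v+c)\to\alpha+(1-\alpha)\Phi(c)$ for every $c\in\mathbb R$ if and only if $\log M(\eta/\sqrt v)=o(v)$ for every fixed $\eta>0$.*

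More generally, if $\log M(\epsilon)\asymp\epsilon^{-\zeta}$ at $\epsilon=v^{-2/(\zeta+2)}$, then Theorem 2 and the bounds (11) below give $\mu_*-v\asymp v^{(\zeta-2)/(\zeta+2)}$.

#### 2.1.2 Computational complexity

Computing $\Lambda$ takes $O(n^d)$ operations for each shape in the support of $\pi$. The weights solve a concave maximization problem that does not involve the data. In all operation counts, we regard them as tabulated in advance.

### 2.2 Paths and connected clusters

Let $\mathcal A_k$ be one of two classes: the node sets of self-avoiding nearest-neighbor paths with $k$ nodes, or all connected sets with $k$ nodes. We take $H=k$ and measure the signal by its amplitude per node, $a=\mu/\sqrt k$. Write $D_k(a)=D(a\sqrt k)$, which does not depend on $n$. For each of the two classes, define
$$a_c=\sup\Big\{a\ge0:\ \sup_kD_k(a)<\infty\Big\}.$$

#### 2.2.1 Asymptotic theory

**Theorem 3.**

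*(i) The constant $a_c$ is finite, and it is positive when $d\ge3$. For $a>a_c$ we have $\liminf_kD_k(a)/k>0$. If $k/\log N\to\infty$, then*
$$\beta_n(a\sqrt k)\to\begin{cases}1,&a>a_c,\\ \alpha,&a<a_c.\end{cases}$$

*(ii) For connected sets, $\mathcal E(a)=\lim_kD_k(a)/k$ exists. If $(\log N)/k\to r\in(0,\infty)$, the same dichotomy holds with $a_c$ replaced by the unique solution of $\mathcal E(a)=r$.*

Thus, except possibly at $a_c$, the divergence $D_k(a)$ is either bounded or linear in $k$. This is why the threshold in (i) does not depend on the size of the cluster.

#### 2.2.2 Computational complexity

**Proposition 1.** *Fix $a>a_c$ and $\eta>0$, and let $k\ge(\log n)^{1+\eta}$. There is a test that runs in time $n^{d+o(1)}$, has size tending to $0$, and has minimum power tending to $1$ at amplitude $a$.*

The test thresholds $L_{\pi,\nu}$ on small windows and then looks for a large connected group of exceedances. Arias-Castro and Grimmett (2013) threshold single nodes, which is optimal up to a constant factor for long paths when $d\ge3$.

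### 2.3 Convex blobs

Set
$$p=\frac{d-1}{d+1},\qquad\gamma=2p-1=\frac{d-3}{d+1}.$$
The affine surface area $\mathrm{as}(K)$ of a convex body $K\subset\mathbb R^d$ is the integral over $\partial K$ of the generalized Gauss curvature raised to the power $1/(d+1)$. It vanishes on polytopes. Among bodies of unit volume, ellipsoids attain its maximum $\omega_d=d\,|B^d|^{2/(d+1)}$, where $B^d$ is the unit ball (Schneider, 2014, Section 10.5).

For a family $\mathcal U$ of convex bodies, let $C_s(\mathcal U)=\mathrm{Cap}\{\sqrt s\,\mathbf 1_K:K\in\mathcal U\}$, computed in $L^2(\mathbb R^d)$. Let $\mathcal B_\delta(K)$ be the set of convex bodies within Hausdorff distance $\delta$ of $K$.

#### 2.3.1 Asymptotic theory

**Theorem 4.** *There is a constant $\kappa_d\in(0,\infty)$ such that, for every convex body $K$,*
$$\lim_{\delta\downarrow0}\limsup_{s\to\infty}\frac{C_s(\mathcal B_\delta(K))}{s^p}=\lim_{\delta\downarrow0}\liminf_{s\to\infty}\frac{C_s(\mathcal B_\delta(K))}{s^p}=\kappa_d\,\mathrm{as}(K).$$

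Fix $R$ larger than the diameter of a ball of unit volume. Let $\mathcal K$ be the compact space of convex bodies with unit volume, centroid $0$ and diameter at most $R$. For $\mathcal U\subset\mathcal K$ and a scale $h$, consider the class
$$\mathcal S(\mathcal U,h)=\{(z+hK)\cap\mathbb Z^d:z\in\mathbb R^d,\ K\in\mathcal U\},\qquad H=\lceil Rh\rceil+1 .$$
Here $v=\sqrt{2d\log(n/h)}+O(1/v)$.

**Theorem 5.** *Suppose that $\log n\le h\le\bar h$, where $n/\bar h\to\infty$.*

*(i) Theorem 2 applies to $\mathcal S(\mathcal K,h)$, and $\mu_*=v+(\kappa_d\omega_d+o(1))\,v^\gamma$.*

*(ii) Let $K\in\mathcal K$ have diameter less than $R$, let $\mathcal U$ be any neighborhood of $K$, and let $c<\kappa_d\,\mathrm{as}(K)$. For the class $\mathcal S(\mathcal U,h)$,*
$$\beta_n(\mu)\le\alpha+(1-\alpha)\Phi(\mu-v-cv^\gamma)+o(1).$$

*(iii) There is a test of size at most $\alpha$, depending only on $(n,d,R,\alpha,\bar h)$, with the following property. Let $K_n\to K$ in $\mathcal K$, let $S=(z_n+hK_n)\cap\mathbb Z^d\subset[n]^d$, and let $x\ge\mu\theta_S$. For every $c>\kappa_d\,\mathrm{as}(K)$, the power at $x$ is at least*
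$$\alpha+(1-\alpha)\Phi(\mu-v-cv^\gamma)-o(1).$$

In the plane, convex blobs therefore have the same power curve (1) as a known rectangle. In dimension three the minimax power is
$$\alpha+(1-\alpha)\,\Phi\big(\mu-v-\kappa_3\sqrt{12\pi}\big)+o(1).$$
In dimension four or more the shift diverges. In every dimension, ellipsoids have the largest coefficient and polytopes have coefficient zero.

#### 2.3.2 Computational complexity

**Proposition 2.** *The test in Theorem 5(iii) runs in time $n^{d+o(1)}$.*

## 3 Discussion

*The constants.* Both $a_c$ and $\kappa_d$ are defined through limits of capacities, and we have no closed form for either. In the plane, paths crossing the grid can be detected at vanishing amplitude (Arias-Castro et al., 2008; Chatterjee and Zeitouni, 2018). Theorem 1 still locates the threshold for planar paths with $k=o(n)$, but we do not evaluate its rate.

*The ordinary scan.* We do not determine for which classes the largest Z-score is itself optimal. For convex sets in three dimensions it has no continuum limit, since white noise indexed by these sets is unbounded (Dudley, 1979). The mixture scan is unaffected by this.

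*Other noise models.* The proof of Theorem 1 uses normality mainly through the smoothing inequality (7) and the monotonicity of $D(\mu)/\mu^2$. It would be natural to seek analogues for Bernoulli and Poisson data.

## 4 Proofs

### 4.1 Capacity and likelihood ratios

Let $\Theta$ be finite and let $\pi$ be capacity-achieving. The redundancy–capacity theorem (Gallager, 1968, Theorem 4.5.1; Kemperman, 1974) states that
$$\mathrm{KL}(P_f\|P_\pi)\le\mathrm{Cap}(\Theta)\ \text{ for all }f\in\Theta,\quad\text{with equality if }\pi(f)>0, \tag{4}$$
and that $\mathrm{Cap}(\Theta)\le\max_f\mathrm{KL}(P_f\|P)$ for every distribution $P$.

We use three standard rules, which pass from finite to infinite sets.

- **(C1)** Capacity depends only on pairwise distances and increases with the set. As a function of $t>0$, $\mathrm{Cap}(t\Theta)$ is nondecreasing and $\mathrm{Cap}(t\Theta)/t^2$ is nonincreasing. Indeed, mutual information is increasing and concave in $t^2$ (Guo et al., 2005).
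- **(C2)** The capacity of a union of $M$ sets exceeds the largest of their capacities by at most $\log M$.
- **(C3)** Orthogonal projection does not increase capacity. If $\Theta_i$ are the projections of $\Theta$ on the summands of a finite orthogonal decomposition, then $\mathrm{Cap}(\Theta)\le\sum_i\mathrm{Cap}(\Theta_i)$. Equality holds when $\Theta=\sum_i\Theta_i$.

For a finitely supported prior $\pi$ and any vector $f$, put
$$L_\pi=\frac{dP_\pi}{dP_0},\qquad G_f=\log\frac{dP_f}{dP_\pi},\qquad\Delta(f)=E_fG_f=\mathrm{KL}(P_f\|P_\pi).$$
At $y=f+\xi$,
$$\log L_\pi=\tfrac12\|f\|^2+\langle f,\xi\rangle-G_f . \tag{5}$$
Averaging over $f\sim\pi$ gives the second equality in (2). If $\pi$ achieves the capacity of $\nu\Theta_n$, then (4) and (5) give
$$E_f\log L_\pi\ge D(\nu)\quad\text{for all }f\in\nu\Theta_n. \tag{6}$$

**Lemma 1.** *The function $\sqrt{2\Delta}$ is 1-Lipschitz. If every point of $\Theta'$ is within distance $\delta$ of $\Theta$, then*
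$$\sqrt{2\,\mathrm{Cap}(\Theta')}\le\sqrt{2\,\mathrm{Cap}(\Theta)}+\delta .$$
*In particular, a set covered by $M$ balls of radius $\delta$ has capacity at most $\log M+\delta^2/2$.*

*Proof.* We have $\Delta(f)=\|f\|^2/2-E\log L_\pi(f+\xi)$, and $\log L_\pi$ is smooth and convex. Hence
$$0\le\Delta(f+e)\le\Delta(f)+\langle\nabla\Delta(f),e\rangle+\|e\|^2/2 .$$
Taking $e=-\nabla\Delta(f)$ gives $\|\nabla\Delta(f)\|^2\le2\Delta(f)$. Substituting back gives $\sqrt{2\Delta(f+e)}\le\sqrt{2\Delta(f)}+\|e\|$.

For the second claim we may assume that both sets are finite. Apply the first claim to a capacity-achieving prior on $\Theta$ and use (4). The last claim follows from (C2). ∎

So $D$ is continuous. It tends to infinity because $C\le\log|\Theta_n|$, and $D(\mu)/\mu^2$ is nondecreasing by (C1). It follows that $\mu_*$ exists and is unique.

**Lemma 2.** *There is an absolute constant $c$ such that $E_f|G_f-\Delta(f)|\le c\sqrt{1+\Delta(f)}$ for all $\pi$ and $f$.*

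*Proof.* The function $g(\xi)=-G_f(f+\xi)$ is convex and analytic, and $Ee^g=1$. We may assume that it is not constant, so that its distribution is continuous. By the inequality of Ehrhard (1983) for convex sets, $\psi(t)=\Phi^{-1}(P(g\le t))$ is concave.

Let $m$ be the median of $g$ and put $t_0=|m|+2$. Markov's inequality gives $P(g>t)\le e^{-t}$, so $\psi(t_0)\ge c_1\sqrt{t_0}$. Also $\psi(m)=0$ and $0<t_0-m\le2t_0$. With $\sigma=c_1/(2\sqrt{t_0})$, concavity gives
$$\psi(m+u)\ge\sigma u\quad(0\le u\le t_0-m),\qquad\psi(m-u)\le-\sigma u\quad(u\ge0).$$
Integrating these tail bounds, and using $e^{-t}$ beyond $t_0$, we get $E|g-m|\le c_2\sqrt{t_0}$. Thus $|m|\le\Delta(f)+c_2\sqrt{|m|+2}$, which implies $t_0\le c_3(1+\Delta(f))$. Finally, $E|g-Eg|\le2E|g-m|$. ∎

Lemma 2 is too weak when the capacity is large. The next lemma replaces it, at the price of a small change in amplitude.

**Lemma 3.** *Let $\rho\in(0,1)$ and $\lambda=\rho^2/(1-\rho^2)$.*

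*(a) If $\pi$ achieves the capacity of $\nu\Theta_n$, then for all $\theta\in\Theta_n$ and $\tau\in\mathbb R$,*
$$P_{\nu\theta/\rho}\big(\log L_{\pi,\rho\nu}\le\tau\big)\le\exp\big(-(D(\nu)-\tau)/\lambda\big).$$

*(b) If a prior $\pi$ on $\nu\Theta_n$ satisfies $P_\pi(\log L_\pi\le\tau)\ge\delta>0$, then there is a prior $\pi'$ on $\rho\nu\Theta_n$ such that, for all $z>0$,*
$$P_{\pi'}\big(\log L_{\pi'}>\tau+\log(1/\delta)+z\big)\le\frac{1+\lambda\log(1/\delta)}z .$$

*Proof.* Let $T$ be the Markov kernel $y\mapsto\rho y+\sqrt{1-\rho^2}\,\xi'$, where $\xi'$ is fresh noise. It sends $P_f$ to $P_{\rho f}$.

For an event $B$ of positive probability, write $P_f^B=P_f(\cdot\mid B)$. By Talagrand (1996), the squared Wasserstein distance from any law to $P_f$ is at most twice its divergence from $P_f$. So there is a coupling of $y\sim P_f$ and $y'\sim P_f^B$ with $E\|y-y'\|^2\le2\log(1/P_f(B))$. The divergence between $T(y,\cdot)$ and $T(y',\cdot)$ is $\lambda\|y-y'\|^2/2$. Joint convexity of the divergence gives
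$$\mathrm{KL}(P_fT\,\|\,P_f^BT)\le\lambda\log\frac1{P_f(B)} . \tag{7}$$

(a) Take $f=\nu\theta/\rho$ and $B=\{\log L_{\pi,\rho\nu}\le\tau\}$, which we may assume has positive probability. A Gaussian integral shows that $TL_{\pi,\nu}=L_{\pi,\rho\nu}$, so the mean of $L_{\pi,\nu}$ under $P_f^BT$ is at most $e^\tau$. By (6), the Donsker–Varadhan inequality and (7),
$$D(\nu)\le E_{P_fT}\log L_{\pi,\nu}\le\lambda\log\frac1{P_f(B)}+\tau .$$

(b) Take $B=\{\log L_\pi\le\tau\}$, and give $\rho f$ the weight $\pi'(\rho f)=\pi(f)P_f(B)/P_\pi(B)$. Put
$$\tilde P=P_\pi^BT=\sum_f\pi'(\rho f)\,P_f^BT .$$
Since $T$ preserves $P_0$, we have $d\tilde P/dP_0\le e^\tau/\delta$. By convexity, (7) and Jensen's inequality,
$$\mathrm{KL}(P_{\pi'}\|\tilde P)\le\lambda\sum_f\pi'(\rho f)\log\frac1{P_f(B)}\le\lambda\log\frac1\delta .$$
The positive part of a log-likelihood ratio has mean at most the divergence plus $1$. Markov's inequality for $\log(dP_{\pi'}/d\tilde P)$ completes the proof. ∎

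The grid contains $N'=\lfloor n/2H\rfloor^d\ge4^{-d}N$ disjoint windows.

**Lemma 4.** *For any prior $\pi$ on $\mu\Theta_n$ and any $b>0$,*
$$\beta_n(\mu)\le\alpha+(1-\alpha)\,P_\pi\big(\log L_\pi>\log N'-b\big)+e^{-b/2}.$$

*Proof.* Choose one of the disjoint windows uniformly, and place in it a signal drawn from $\pi$. The likelihood ratio is $N'^{-1}\sum_jL_j$, where under $H_0$ the $L_j$ are independent copies of $L_\pi$. It is at least
$$\tilde L=\frac1{N'}\sum_jL_j\mathbf 1\{L_j\le N'e^{-b}\}.$$
Under $H_0$, $\tilde L$ has mean $w=P_\pi(L_\pi\le N'e^{-b})$ and variance at most $e^{-b}$. A test $\phi$ of size at most $\alpha$ therefore has average type II error at least $E_0[(1-\phi)\tilde L]\ge(1-\alpha)w-e^{-b/2}$. ∎

### 4.2 The capacity of convex functions

Put $m=d-1$, so that $p=m/(m+2)$. Let $Q=[-\frac12,\frac12]^m$ and $q(x)=\|x\|^2/2$. For a parallelepiped $V\subset\mathbb R^m$, let $tV$ denote its dilate about its center.

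For a family $\mathcal F$ of uniformly bounded functions on $V$, let $C_s(\mathcal F;V)$ be the capacity of a set with squared distances $s\int_V|f-g|$. The indicators of the subgraphs, truncated below and multiplied by $\sqrt s$, form such a set. For $u$ bounded and convex on $2V$, let $\mathcal F_\delta(u;V)$ consist of the convex functions on $2V$ that are uniformly within $\delta$ of $u$. Define
$$\Gamma(u;V)=\lim_{\delta\downarrow0}\limsup_{s\to\infty}s^{-p}\,C_s(\mathcal F_\delta(u;V);V),\qquad\kappa_d=\Gamma(q;Q).$$

This functional has four basic properties.

- **(G1)** For an invertible affine map $A$, an affine function $\ell$ and $t>0$, we have $\Gamma(t\,u\circ A^{-1}+\ell;AV)=(t|AV|/|V|)^p\,\Gamma(u;V)$.
- **(G2)** Adding a bounded convex function to $u$ does not decrease $\Gamma$. Also, $\Gamma$ is upper semicontinuous under uniform convergence on $2V$.
- **(G3)** If $V\subset\bigcup_iV_i$ and $2V_i\subset2V$, then $\Gamma(u;V)\le\sum_i\Gamma(u;V_i)$.
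- **(G4)** If $|u-\ell|\le b$ on $2V$ for an affine $\ell$, then $\Gamma(u;V)\le c\,(b|V|)^p$, where $c$ depends only on $d$.

The first three follow from the definition, (C1) and (C3). For (G4), reduce to $V=Q$ and $b=1$ by (G1). Convex functions bounded by $2$ on $2Q$ are uniformly Lipschitz on $Q$, so their $\epsilon$-entropy in the supremum norm on $Q$ is $O(\epsilon^{-m/2})$ (Bronshtein, 1976). Lemma 1 bounds the capacity by $O(\epsilon^{-m/2})+s\epsilon/2$, and we take $\epsilon=s^{-2/(m+2)}$. In particular, $\kappa_d<\infty$.

By Aleksandrov's theorem, a convex function $u$ has a second-order expansion almost everywhere. We write $J_u=(\det D^2u)^{1/(d+1)}$.

**Lemma 5.** *Let $u$ be convex on an open convex set, and let $E$ be a compact subset of it. Let $\mathcal V_r$ consist of the closed cubes of a grid of mesh $r$ that meet $E$. Then*
$$\limsup_{r\downarrow0}\sum_{V\in\mathcal V_r}\Gamma(u;V)\le\kappa_d\int_EJ_u .$$

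*Proof.* First let $q_A(x)=\langle x,Ax\rangle/2$ with $A$ positive definite. By (G1), every translate $V$ of $rA^{-1/2}Q$ satisfies $\Gamma(q_A;V)=\kappa_d|V|(\det A)^{1/(d+1)}$. Covering $Q$ by a tiling with such translates, using (G3) and letting $r\to0$, we get
$$\Gamma(q_A;Q)\le\kappa_d(\det A)^{1/(d+1)}. \tag{8}$$
By (G2), applied with $A+\epsilon I$, this also holds for positive semidefinite $A$.

Let $\varphi_r$ equal $r^{-m}\Gamma(u;V)$ on each $V\in\mathcal V_r$, and $0$ elsewhere. If $V$ has center $x_V$, then $\varphi_r=\Gamma(u_r;Q)$ on $V$, where $u_r(t)=r^{-2}u(x_V+rt)$. Suppose that $V$ contains a fixed point $x\in E$ at which $u$ has a second-order expansion. Up to affine functions, $u_r$ then converges uniformly on $2Q$ to $q_{D^2u(x)}$. By (G2) and (8), $\limsup_r\varphi_r\le\kappa_dJ_u\mathbf 1_E$ almost everywhere.

It remains to show that the $\varphi_r$ are uniformly integrable. With $e_i$ the coordinate vectors, put
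$$b_V=\sum_{i=1}^m\big[u(x_V+mre_i)+u(x_V-mre_i)-2u(x_V)\big].$$
The cube $2V$ lies in the convex hull of the points $x_V\pm mre_i$. If $\ell$ supports $u$ at $x_V$, it follows that $0\le u-\ell\le b_V$ on $2V$. By (G4),
$$\int\varphi_r^{1/p}=O\Big(r^{m-2}\sum_Vb_V\Big).$$
The function $u$ is Lipschitz near the convex hull of $E$. Along each grid line, the second differences are nonnegative and telescope to $O(r)$. There are $O(r^{1-m})$ such lines, so $\sum_Vb_V=O(r^{2-m})$. Hence $\varphi_r$ is bounded in $L^{1/p}$, where $1/p>1$, and the reverse Fatou lemma applies. ∎

**Lemma 6.** *For each $\epsilon\in(0,1)$ there are $\delta(\epsilon)\in(0,1)$ and a convex function $w$ on $2Q$ with the following property. For all $u,f\in\mathcal F_{\delta(\epsilon)}(q;Q)$, the convex function*
$$g=\max\{u,\ (1-\epsilon)f+w\}$$
*equals $(1-\epsilon)f+w$ on $Q$, equals $u$ outside $(1+\epsilon/2)Q$, and satisfies $0\le g-u\le5$.*

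*Proof.* Take a smooth $\chi$ with $|\chi|\le1$ that equals $1$ on $Q$ and $-1$ outside $(1+\epsilon/2)Q$. For $\delta$ small, $w=\epsilon q+3\delta\chi$ is convex. The function $(1-\epsilon)f+w-u$ differs from $3\delta\chi$ by at most $2\delta$. ∎

**Lemma 7.** *We have $\kappa_d>0$, and $\liminf_{s\to\infty}s^{-p}C_s(\mathcal F_\delta(q;Q);Q)\ge\kappa_d$ for every $\delta>0$.*

*Proof.* Fix $\epsilon\in(0,1)$ and $s_0>0$, and write $\mathcal F=\mathcal F_{\delta(\epsilon)}(q;Q)$. For large $s$, define $r$ by $(1-\epsilon)sr^{m+2}=s_0$. Pack $(1+o(1))((1+\epsilon)r)^{-m}$ disjoint translates of $r(1+\epsilon)Q$ in $Q$, with centers $x_i$.

For each $i$ choose $f_i\in\mathcal F$, and let $g_i$ be given by Lemma 6 with $u=q$. On the $i$th translate, add $r^2(g_i-q)((x-x_i)/r)$ to $q$. The resulting function is locally convex, hence convex, and it is within $5r^2$ of $q$.

On $x_i+rQ$, two choices $f_i,f_i'$ are at squared distance $s_0\int_Q|f_i-f_i'|$. Since the choices are made separately for each $i$, (C3) gives
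$$\liminf_{s\to\infty}s^{-p}C_s(\mathcal F_\delta(q;Q);Q)\ge\frac{(1-\epsilon)^p}{(1+\epsilon)^m}\,s_0^{-p}\,C_{s_0}(\mathcal F;Q).$$
The right side is positive and does not depend on $\delta$, so $\kappa_d>0$. Now take the upper limit as $s_0\to\infty$, and then let $\epsilon\to0$. ∎

### 4.3 Proofs: main results

#### 4.3.1 Proof of Theorem 1

*Upper bound.* Let $\rho=(1+\varepsilon)^{-1/2}$ and $\nu=\mu_*/\rho$. Then $\lambda=1/\varepsilon$, $\rho\nu=\mu_*$ and $\nu/\rho=(1+\varepsilon)\mu_*$. Since $D(\mu)/\mu^2$ is nondecreasing, $D(\nu)\ge(1+\varepsilon)\log N$.

Apply Lemma 3(a) with $\tau=\log(Nt)$ in a window containing the true shape. The probability that $\Lambda<t$ is at most
$$\exp\big(-\varepsilon(\varepsilon\log N-\log\log N)\big)\to0 .$$

*Lower bound.* Let $\rho=(1-\varepsilon)^{1/2}$ and $\nu=\rho\mu_*$, so that $\lambda\le1/\varepsilon$ and $\rho\nu=(1-\varepsilon)\mu_*$. A capacity-achieving prior $\pi$ on $\nu\Theta_n$ satisfies
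$$\mathrm{KL}(P_\pi\|P_0)=D(\nu)\le(1-\varepsilon)\log N .$$
With $\tau=(1-\varepsilon/2)\log N$, Markov's inequality gives, for large $n$,
$$P_\pi(\log L_\pi\le\tau)\ge1-\frac{D(\nu)+1}\tau\ge\frac\varepsilon3 .$$

Apply Lemma 3(b) with $\delta=\varepsilon/3$ and $z=(\varepsilon/8)\log N$. Our assumption implies $\log(3/\varepsilon)=O(\log\log N)=o(\varepsilon^2\log N)$. We obtain a prior $\pi'$ on $(1-\varepsilon)\mu_*\Theta_n$ with
$$P_{\pi'}\big(\log L_{\pi'}>(1-\varepsilon/4)\log N\big)\le\frac{8\,(1+\varepsilon^{-1}\log(3/\varepsilon))}{\varepsilon\log N}\to0 .$$
Lemma 4 with $b=\log N'-(1-\varepsilon/4)\log N\to\infty$ completes the proof. ∎

#### 4.3.2 Proof of Theorem 2

We have $\mu_*\ge v$ and, by (C1),
$$C(v)\le C(\mu_*)=\frac{\mu_*^2-v^2}2\le\frac{\mu_*^2}{v^2}\,C(v).$$
Since $C(v)=o(v^2)$, it follows that $\mu_*\sim v$ and $\mu_*-v=(1+o(1))C(v)/v$.

By monotonicity in $\mu$, it suffices to treat $\mu=\mu_*+c$ with $c$ fixed. Let $f=\mu\theta$ and $Z=\langle\theta,\xi\rangle$, a standard normal variable. Then
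$$\tfrac12\|f\|^2+\langle f,\xi\rangle=\log N+C(\mu_*)+v(c+Z)+o_P(v). \tag{9}$$

For the lower bound on the power, let $\pi$ achieve the capacity of $\mu_*\Theta_n$. By (4) and Lemma 1, $\Delta(f)\le C(\mu_*)+o(v)$. Lemma 2 then gives $G_f\le C(\mu_*)+o_P(v)$, uniformly in $\theta$. By (5) and (9), $P(\Lambda\ge t)\ge\Phi(c)-o(1)$. The test (3) thus has power at least $\alpha+(1-\alpha)\Phi(c)-o(1)$.

For the converse, let $\pi$ achieve the capacity of $\mu\Theta_n$. On its support, $\Delta(f)=C(\mu)=C(\mu_*)+o(v)$. So under $P_\pi$,
$$\log L_\pi=\log N+v(c+Z)+o_P(v). \tag{10}$$
Lemma 4 with $b=\sqrt v$ gives the matching upper bound. ∎

#### 4.3.3 Proof of Corollary 1

We use the following comparison of capacity and entropy, of a well-known type (Haussler and Opper, 1997):
$$\tfrac12\min\{\log M(\epsilon),\ v^2\epsilon^2/16\}-\log2\le C(v)\le\log M(\epsilon)+v^2\epsilon^2/2 . \tag{11}$$
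The upper bound is Lemma 1. For the lower bound, take $\min\{M(\epsilon),\lceil e^{v^2\epsilon^2/16}\rceil\}$ separated points. The nearest-point rule errs with probability at most $1/2$, and Fano's inequality applies.

Take $\epsilon=\eta/\sqrt v$. If the entropy condition holds for all $\eta$, then $C(v)=o(v)$, and Theorem 2 gives $\mu_*=v+o(1)$.

If it fails, then $C(v)\ge cv$ along a subsequence, for some $c>0$. Let $\pi$ achieve the capacity of $v\Theta_n$. By (4), (5) and Lemma 2, $\log L_\pi\le\log N+v(Z-c/2)$ with $P_\pi$-probability tending to one. Lemma 4 gives $\beta_n(v)\le\alpha+(1-\alpha)\Phi(-c/2)+o(1)$ along that subsequence. ∎

#### 4.3.4 Proof of Theorem 3

We use the standard bound that a graph of maximum degree $g$ has at most $(eg)^j$ connected sets of size $j$ containing a given vertex. It gives $D_k(a)\ge ka^2/2-k\log(2de)-d\log(2k)$, so $a_c<\infty$.

*A local test.* Fix $0<a'<a$ and a size $k$. Let $\rho=a'/a$ and $\nu=a'\sqrt k$, and let $\pi$ be capacity-achieving for $\mathcal A_k$ at amplitude $\nu$. For $z\in\mathbb Z^d$ put $W_z=kz+[2k]^d$. Where data are missing, we pad them with independent noise. Say that $z$ *fires* if
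$$\log L_{\pi,\rho\nu}(y_{W_z})>D_k(a')/2 .$$
Put $\delta_k=\exp(-cD_k(a'))$ with $c=\min(1,1/\lambda)/2$. Under $H_0$, an index fires with probability at most $\delta_k$. If $x\ge a\mathbf 1_{S'}$ for some $S'\in\mathcal A_k$ inside $W_z$, then $z$ fires with probability at least $1-\delta_k$, by Lemma 3(a).

*Coarse-graining.* Call $z$ and $z'$ adjacent if $\|z-z'\|_\infty\le2$. Given $S\in\mathcal A_l$ with $l\ge k$, mark $z$ if $S\cap W_z$ contains a member of $\mathcal A_k$.

Every node of $S$ lies in a member of $\mathcal A_k$ contained in $S$, and hence in a marked window. Windows that contain equal or neighboring nodes have equal or adjacent indices. Therefore the marked indices form a connected set of size at least $l/(2k)^d$. Also, windows whose indices agree modulo $2$ are disjoint. So under $H_0$, any $j$ given indices all fire with probability at most $\delta_k^{j/2^d}$.

*Proof of (i).* Let $a>a'>a_c$. Since $\sup_kD_k(a')=\infty$, we can fix $k$ such that
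$$\delta_k\le1/4,\qquad2\cdot5^de\,\delta_k^{1/2^{d+1}}\le e^{-1}.$$
For large $l$, put $j=\lfloor l/(2k)^d\rfloor$. Consider the indices whose windows meet $[2l]^d$. Let $F$ be the event that, in some connected set of $j$ such indices, at least half fire. A union bound gives
$$P_0(F)\le O(l^d)\,(5^de)^j\,2^j\,\delta_k^{j/2^{d+1}}\le O(l^d)\,e^{-j}.$$

Now let $x=a\mathbf 1_S$, with $S\in\mathcal A_l$ inside $[2l]^d$. Applying Markov's inequality to a connected set of $j$ marked indices gives $P_x(F)\ge1-2\delta_k\ge1/2$. For every prior $\pi$ on such signals, data processing gives
$$\mathrm{KL}(P_\pi\|P_0)\ge P_\pi(F)\log\frac1{P_0(F)}-\log2\ge\frac j2-O(\log l).$$
By (2), $\liminf_lD_l(a)/l>0$.

Suppose that $k/\log N\to\infty$. For large $n$, we have $D_k(a)>\log N$ when $a>a_c$, and $D_k(a)<\log N$ when $a<a_c$. Hence $\mu_*/\sqrt k\to a_c$, and Theorem 1 gives the dichotomy.

For $d\ge3$, Arias-Castro and Grimmett (2013, Lemma 2) state that paths of length $n^b$, $0<b<1$, are undetectable below a positive amplitude depending only on $d$. So $a_c>0$ for paths. By (2), enlarging the class can only decrease $D_k$, so $a_c>0$ for connected sets as well.

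*Proof of (ii).* Let $c_k$ be the capacity, at amplitude $a$ per node, of the connected sets of size $k$ whose lexicographically first node is $0$. By (C2), it differs from $ka^2/2-D_k(a)$ by at most $d\log(2k)$.

Again by (C2), some subfamily with a common last node $w$ has capacity at least $c_k-d\log(2k)$. To any member of this subfamily, attach any connected set of size $l$ with first node $w+e_1$. The union is connected, and its two parts lie in fixed disjoint regions. By (C3),
$$c_{k+l}\ge c_k+c_l-d\log(2k).$$
Iterating gives $\liminf_lc_l/l\ge(c_k-d\log(2k))/k$ for every $k$. So $c_k/k$ converges, and $\mathcal E$ exists.

The function $\mathcal E$ is continuous by Lemma 1, vanishes at $0$ and tends to infinity. Also, $\mathcal E(a)/a^2$ is nondecreasing. So $\mathcal E(a)=r$ has a unique solution, and $\mathcal E-r$ changes sign there. Hence $\mu_*/\sqrt k$ converges to that solution, and Theorem 1 applies. ∎

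#### 4.3.5 Proof of Proposition 1

Fix $a'\in(a_c,a)$ and use the local test with size $k_1=\lceil(\log\log n)^2\rceil$. By Theorem 3(i), $\delta_{k_1}\le e^{-c'k_1}$ for some $c'>0$ and all large $n$. Reject if the firing indices have a connected component of size at least $j=\lceil\log n\rceil$.

Under $H_0$, this has probability at most $O(n^d)(5^de)^j\delta_{k_1}^{j/2^d}\to0$. Under $H_1$, there is a connected set of $j$ marked indices, because $k/(2k_1)^d\ge j$ for large $n$. They all fire with probability at least $1-j\delta_{k_1}\to1$.

Each local test involves $e^{O(k_1)}=n^{o(1)}$ shapes, and connected components can be found in linear time. ∎

#### 4.3.6 Proof of Theorem 4

*Charts.* Given a point of $\partial K$, choose orthogonal coordinates $(x,y)\in\mathbb R^m\times\mathbb R$ whose $y$-axis points from it to an interior point of $K$. The function $u(x)=\min\{y:(x,y)\in K\}$ is convex on the projection of $K$. In a small open box around the given point, $K$ coincides with the epigraph of $u$. The same is true for every convex body near $K$, and the corresponding functions converge uniformly to $u$ on the base of the box as the body tends to $K$. We call such a box a chart.

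Choose a grid of cubes in $\mathbb R^d$ so fine that each closed cube meeting $\partial K$ lies in a chart. Position it so that its faces meet $\partial K$ in a set of surface measure zero. In the chart of the $j$th cube, let $u_j$ be the boundary function, and let $E_j$ be the projection of the part of $\partial K$ in that cube. The formula for the Gauss curvature of a graph gives
$$\mathrm{as}(K)=\sum_j\int_{E_j}J_{u_j}.$$

*Upper bound.* For small $r$, take the cubes $V$ of Lemma 5 for each pair $(u_j,E_j)$. The parts of the charts lying over these cubes cover a neighborhood of $\partial K$. For small $\delta$, all bodies in $\mathcal B_\delta(K)$ agree outside that neighborhood. By (C3),
$$\lim_{\delta\downarrow0}\limsup_{s\to\infty}s^{-p}C_s(\mathcal B_\delta(K))\le\sum_j\sum_V\Gamma(u_j;V).$$
Letting $r\to0$, Lemma 5 bounds the left side by $\kappa_d\,\mathrm{as}(K)$.

*Lower bound.* Fix $\delta>0$ and $\epsilon\in(0,1)$, and write $\mathcal F=\mathcal F_{\delta(\epsilon)}(q;Q)$. Consider a Lebesgue point $x$ of $J_{u_j}$ at which $u_j$ has a second-order expansion with positive definite Hessian $A$. Suppose that $(x,u_j(x))$ lies in the interior of the $j$th cube. For all small $r$, the parallelepiped $V=x+rA^{-1/2}Q$ has these properties:

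1. After subtracting an affine function, $t\mapsto r^{-2}u_j(x+rA^{-1/2}t)$ belongs to $\mathcal F$.
2. $\int_{(1+\epsilon)V}J_{u_j}\le(1+\epsilon)^{m+1}|V|J_{u_j}(x)$.
3. The layer $\{(x',y):x'\in(1+\epsilon)V,\ 0\le y-u_j(x')\le5r^2\}$ lies in the interior of the $j$th cube and in $K$, and $5r^2<\delta$.

By the Vitali covering theorem, we can select finitely many such $V$ so that the sets $(1+\epsilon)V$ are disjoint within each chart and together carry at least $\mathrm{as}(K)-\epsilon$ of the affine surface area. Their layers are then disjoint.

For each selected $V$, choose $f\in\mathcal F$, apply Lemma 6 to the function in property 1, and undo the rescaling. This raises $u_j$ inside the layer and leaves it convex. Intersect $K$ with the epigraphs of all these modified functions. The result is a convex body in $\mathcal B_\delta(K)$.

The choices for different $V$ affect disjoint regions, so (C3) gives
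$$C_s(\mathcal B_\delta(K))\ge\sum_VC_{(1-\epsilon)sr^2|V|}(\mathcal F;Q).$$
Since $(r^2|V|)^p=|V|J_{u_j}(x)$, Lemma 7 and property 2 yield
$$\liminf_{s\to\infty}s^{-p}C_s(\mathcal B_\delta(K))\ge\kappa_d\,\frac{(1-\epsilon)^p}{(1+\epsilon)^{m+1}}\,(\mathrm{as}(K)-\epsilon).$$
Let $\epsilon\to0$. ∎

#### 4.3.7 Proof of Theorem 5

*Position and scale.* Let $\mathcal U\subset\mathcal K$. Let $\Psi$ be a family of functions $t\mathbf 1_{z+\lambda K}$ of norm at most $b$, where $K\in\mathcal U$ and $(t,z,\lambda)$ lies in a fixed compact subset of $(0,\infty)\times\mathbb R^d\times(0,\infty)$. We claim that, as $\nu\to\infty$,
$$\sqrt{2\,\mathrm{Cap}(\nu\Psi)}\le\sqrt{2C_{b^2\nu^2}(\mathcal U)}+O(\sqrt{\log\nu}). \tag{12}$$

Split the parameter set into $\nu^{O(1)}$ cells of diameter $\nu^{-2}$. In each cell, replace the parameters by those of one member of $\Psi$. This moves every element of $\nu\Psi$ by $O(1)$. The modified family in each cell is isometric to a subset of $\{\sqrt s\,\mathbf 1_K:K\in\mathcal U\}$ for some $s\le b^2\nu^2$. Now (12) follows from (C1), (C2) and Lemma 1.

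By Theorem 4, for each $K\in\mathcal K$ and $c>\kappa_d\,\mathrm{as}(K)$, all sufficiently small neighborhoods $\mathcal U$ of $K$ satisfy
$$\limsup_{s\to\infty}s^{-p}C_s(\mathcal U)<c . \tag{13}$$
Conversely, let $K$ have diameter less than $R$, and let $\mathcal U$ be any neighborhood of it. For small $\delta$, each body in $\mathcal B_\delta(K)$ is homothetic to a member of $\mathcal U$ and has volume close to $1$. Theorem 4 and (12) give
$$\liminf_{s\to\infty}s^{-p}C_s(\mathcal U)\ge\kappa_d\,\mathrm{as}(K). \tag{14}$$

*Discretization.* Identify vectors on $\mathbb Z^d$ with step functions on unit cells. Let $S=(z+h'K)\cap\mathbb Z^d$ with $h'\in[h/2,h]$. The cells of $S$ differ from $z+h'K$ by a set of volume $O(h^{d-1})$. So $\theta_S$ is within $O(h^{-1/2})=O(1/v)$ of the normalized indicator of $z+h'K$.

Rescale space by $1/h$. Lemma 1 and (12) show that, for the class $\mathcal S(\mathcal U,h)$,
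$$\sqrt{2C(v)}=\sqrt{2C_{v^2}(\mathcal U)}+O(\sqrt{\log v}). \tag{15}$$
For the lower bound here, fix $z$ at the center of the window. The upper bound also holds for the union of the classes $\mathcal S(\mathcal U,h')$ over $h'\in[h/2,h]$.

*Parts (i) and (ii).* Cover $\mathcal K$ by finitely many neighborhoods as in (13) and use (C2). Together with (14) at the ball, this gives $C_s(\mathcal K)\sim\kappa_d\omega_ds^p$. By (15), $C(v)\sim\kappa_d\omega_dv^{2p}=o(v^2)$, and (i) follows from Theorem 2. Part (ii) follows in the same way from (14) and (15).

*Part (iii).* Fix a countable base $(\mathcal U_i)$ of open subsets of $\mathcal K$. Put $h_j=n2^{-j}$, and consider the indices $j$ with $\log n\le h_j\le2\bar h$. Let $v_j$ be the value of $v$ at scale $h_j$.

For $i\le j$, let $\Theta_{ij}$ be the set $\Theta_n$ for the union of the classes $\mathcal S(\mathcal U_i,h')$ over $h'\in[h_j/2,h_j]$. Let $\Theta_{ij}'$ be a maximal $\epsilon_j$-separated subset of $\Theta_{ij}$, where $\epsilon_j=v_j^{p-1}/\log v_j$. Let $\Lambda_{ij}$ be the mixture scan statistic with amplitude $v_j$ and a prior that achieves the capacity of $v_j\Theta_{ij}'$. Use the test (3) with
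$$\Lambda=\sum_j\sum_{i\le j}\frac{\Lambda_{ij}}{j^2(j+1)},\qquad t=\log(n/\bar h).$$
Since $E_0\Lambda\le1$, its size is at most $\alpha$.

Fix $c>\kappa_d\,\mathrm{as}(K)$ and a basic neighborhood $\mathcal U_i$ of $K$ that satisfies (13). Take $j$ with $h\in(h_j/2,h_j]$. Then $v_j=v+O(1/v)$ and $j\asymp v^2$. For large $n$, we have $i\le j$ and $K_n\in\mathcal U_i$.

By monotonicity, it suffices to treat $\mu=v+cv^\gamma+u$ with $u$ fixed. In a window containing $S$, the signal $f=\mu\theta_S$ is at distance at most
$$|\mu-v_j|+v_j\epsilon_j=o(v^p)$$
from $v_j\Theta_{ij}'$, because $\gamma<p$ and $p>0$. By (4), Lemma 1, (13) and (15), $\Delta(f)\le cv^{2p}$ for large $n$.

Apply (5) and Lemma 2. The weight of $\Lambda_{ij}$ and the cutoff $t$ cost only $O(\log v)$, so
$$\log\Lambda-\log t\ge\frac{\mu^2-v^2}2+\mu Z-cv^{2p}+o_P(v)\ge v(u+Z)+o_P(v).$$
Hence $P(\Lambda\ge t)\ge\Phi(u)-o(1)$, which proves the claim. ∎

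#### 4.3.8 Proof of Proposition 2

After rescaling by $1/h_j$, each element of $\Theta_{ij}$ is within $O(1/v_j)=o(\epsilon_j)$ of the normalized indicator of a convex body. These bodies lie in a fixed ball and have volume at least $2^{-d}$. For such bodies, Hausdorff distance $\epsilon^2$ implies distance $O(\epsilon)$ between normalized indicators.

The convex bodies in a fixed ball have Hausdorff $\epsilon$-entropy $O(\epsilon^{-(d-1)/2})$ (Bronshtein, 1976). Therefore
$$\log|\Theta_{ij}'|=O\big(\epsilon_j^{-(d-1)}\big)=O\big(v_j^{2p}(\log v_j)^{d-1}\big)=o(\log n).$$
There are $O(\log^2n)$ pairs $(i,j)$, and each shape costs $O(n^d)$ operations. ∎
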